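\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\calclayout
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

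\title[The weighted regularity problem by reflection]{The weighted regularity problem for block elliptic operators: a proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Martell and Prisuelos-Arribas on the regularity problem for block elliptic operators with complex coefficients and data in weighted Lebesgue spaces. It covers their whole range of exponents and extends it at the upper end. The main point is a pointwise bound for the non-tangential maximal function of the full gradient by maximal functions of the Cauchy data, obtained from odd reflection and Taylor's formula in the transversal variable. The argument starts from the unweighted $L^2$ theory and uses no Hardy spaces, weighted square function estimates or off-diagonal decompositions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

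For elliptic equations with block structure in the upper half-space, the regularity problem with data in $L^2$ is a form of the Kato square root problem. This was observed by Kenig \cite{Ke94}, and the latter problem was solved in \cite{AHLMT}. Mayboroda \cite{May10} then treated data in $L^p$; see \cite{AS16} for the first order approach and \cite{AE23} for systems. Chen, Martell and Prisuelos-Arribas \cite{CMP} extended her result to Muckenhoupt weights. The purpose of this note is to give a simpler proof of their theorem.

Let $A$ be an $n\times n$ matrix of complex measurable functions on $\R^n$ such that, for some $0<\lambda\le\Lambda<\infty$,
\[
\operatorname{Re}A(x)\xi\cdot\bar\xi\ge\lambda|\xi|^2,
\qquad
|A(x)\xi|\le\Lambda|\xi|,
\qquad \xi\in\mathbb{C}^n,\ \text{a.e. }x\in\R^n .
\]
We write $\nabla$ for the gradient in $x$, and set
\[
L:=-\divv(A\nabla),\qquad
\bA:=\begin{pmatrix}A&0\\0&1\end{pmatrix},\qquad
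\bL:=-\divv_{x,t}(\bA\nabla_{x,t})=L-\partial_t^2 .
\]
If $f$ is in the Schwartz class $\Scal$, then $u(x,t):=e^{-t\sqrt L}f(x)$ solves $\bL u=0$ weakly in $\R^{n+1}_+$, and $u(\cdot,t)\to f$ in $L^2$ as $t\to0^+$. Fix $0<\kappa<1$, let $D((y,t),r)$ denote a ball of $\R^{n+1}$, and put
\[
\Ncal H(x):=\sup_{(y,t):\,|x-y|<\kappa t}\Big(\fint_{D((y,t),\kappa t)}|H|^2\Big)^{\frac12}.
\]
Given a weight $w$, the problem $(R_p^w)$ is called solvable if
\begin{equation}\label{eq:main}
\|\Ncal(\nabla_{x,t}u)\|_{L^p(w)}\le C\|\nabla f\|_{L^p(w)}\qquad\text{for all }f\in\Scal .
\end{equation}

Let $A_r$ and $RH_s$ be the Muckenhoupt and reverse H\"older classes. For $w\in A_\infty$ set $r_w:=\inf\{r:w\in A_r\}$ and $s_w:=\inf\{s:w\in RH_{s'}\}$. Let $(q_-(L),q_+(L))$ and $(\wh q_-(L),\wh q_+(L))$ be the largest open intervals of exponents $p$ for which $\{\sqrt t\,\nabla e^{-tL}\}_{t>0}$ is uniformly bounded on $L^p(\R^n)$ and on $L^p(w)$, respectively. Finally, $\Wcal_w(a,b):=(a\,r_w,b/s_w)$.

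\begin{theorem}[{\cite[Theorem 1.10]{CMP}}]\label{thm:CMP}
Let $w\in A_\infty$ satisfy $\Wcal_w(q_-(L),q_+(L))\ne\emptyset$. Then $(R_p^w)$ is solvable whenever
\begin{equation}\label{eq:range}
\max\Big\{r_w,\frac{nr_w\wh q_-(L)}{nr_w+\wh q_-(L)}\Big\}<p<\frac{q_+(L)}{s_w}.
\end{equation}
\end{theorem}

In \cite{CMP} the derivative $\partial_tu$ is handled with the theory of weighted Hardy spaces adapted to $L$. The derivatives $\nabla u$ require several weighted square function estimates, a long weak type argument for the maximal function based on off-diagonal bounds, and interpolation of weighted Sobolev spaces. A later proof in \cite{ACMP}, which allows degenerate operators, dispenses with Hardy spaces. It still relies on square functions and off-diagonal bounds, and it does not reach the lower endpoint in \eqref{eq:range}.

We prove the following statement, in which $L$ and $w$ are linked by a single assumption.

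\begin{theorem}\label{thm:main}
Let $w\in A_\infty$ and $r_w<p<q<\infty$, with $\frac1p-\frac1q<\frac1{nr_w}$. Assume that
\begin{equation}\label{eq:H}
\sup_{t>0}\|e^{-t\sqrt L}h\|_{L^q(w)}\le C\|h\|_{L^q(w)},\qquad h\in L^\infty_c(\R^n).
\end{equation}
Then $(R_p^w)$ is solvable.
\end{theorem}

\begin{remark}\label{rem:implies}
Theorem \ref{thm:main} contains Theorem \ref{thm:CMP}. To translate the hypotheses we recall how the critical exponents are related \cite[Proposition 3.4]{AMIII}: if $\Wcal_w(q_-(L),q_+(L))\neq\emptyset$, then $\{e^{-tL}\}_{t>0}$ is uniformly bounded on $L^q(w)$ for $q$ in a non-empty interval $(\wh p_-(L),\wh p_+(L))$, where
\[
\wh p_-(L)=\wh q_-(L),\qquad \wh p_+(L)\ge\wh q_+(L)\ge q_+(L)/s_w .
\]
For these $q$, the subordination formula $e^{-t\sqrt L}=\int_0^\infty e^{-s}e^{-\frac{t^2}{4s}L}\frac{ds}{\sqrt{\pi s}}$ gives \eqref{eq:H}. The first inequality in \eqref{eq:range} says that $p>r_w$ and $\frac1p-\frac1{\wh q_-(L)}<\frac1{nr_w}$. Hence Theorem \ref{thm:main} applies with $q$ slightly larger than $\max\{p,\wh q_-(L)\}$. This also shows that the upper endpoint in \eqref{eq:range} may be replaced by $\wh p_+(L)$.
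\end{remark}

All the derivatives of $u$ are treated together, through an inequality of Cotlar type. Let $\Mcal$ be the uncentered Hardy--Littlewood maximal operator, and let $\Mcal^w_sh(x):=\sup_{B\ni x}(\fint_B|h|^s\,dw)^{1/s}$, where $\fint_B\,dw$ is the average with respect to $dw=w\,dx$.

\begin{theorem}\label{thm:pointwise}
Under the assumptions of Theorem \ref{thm:main}, there is $p_0\in(r_w,p)$ such that, for all $f\in\Scal$ and $x\in\R^n$,
\[
\Ncal(\nabla_{x,t}u)(x)\le C\Mcal(\sqrt Lf)(x)+C\Mcal^w_{p_0}(\nabla f)(x).
\]
\end{theorem}

The idea is as follows. After a local piece is removed, $f$ is constant on a given ball, and the solution can be continued across that ball by odd reflection. The continuation may be very rough in $x$, but it is smooth in $t$, and all its Taylor coefficients at $t=0$ are determined by $\sqrt Lf$. Expanding to order $n+2$ makes up for the lack of regularity in $x$. This gives a decay estimate which can be iterated over scales.

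It then remains to estimate $\sqrt Lf$, which we do in Propositions \ref{prop:local} and \ref{prop:sqrt}. In the setting of Theorem \ref{thm:CMP}, both propositions follow at once from the weighted square root estimate of Auscher and Martell \cite[Theorem 6.2]{AMIII}, which is one of the inputs of \cite{CMP}. A reader who accepts that result can skip Lemma \ref{lem:green} and Sections \ref{sec:local} and \ref{sec:sqrt}. We do not rely on it, since reflection and Green's formula lead to both propositions directly from the $L^2$ theory.

Several ingredients are borrowed. Reducing the regularity problem to a bound for the conormal derivative is a familiar strategy. Under De Giorgi--Nash--Moser bounds it is carried out in \cite{HKMP}, using Cotlar type estimates for layer potentials as in \cite{AAAHK}; estimates on horizontal slices also appear in \cite{AAAHK}. The iteration is Campanato's. The Calder\'on--Zygmund decomposition for Sobolev functions is due to Auscher \cite{Au07}, and its weighted form is in \cite{AMI}. The good-$\lambda$ argument is that of \cite{CP,ACDH} and \cite[Theorem 3.1]{AMI}. Shen \cite{Sh07} and Kilty and Shen \cite{KS} applied this kind of argument to the regularity problem, with a reverse H\"older inequality derived from the Dirichlet problem.

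Section \ref{sec:prelim} collects standard facts and proves two lemmas on reflected solutions. Theorem \ref{thm:pointwise} is proved in Section \ref{sec:pointwise}, and Theorem \ref{thm:main} in Section \ref{sec:main}.

\section{Preliminaries and auxiliary results}\label{sec:prelim}

From now on the assumptions of Theorem \ref{thm:main} are in force. They allow us to fix $\rho$, $p_0$ and $\sigma$ with
\begin{equation}\label{eq:exponents}
r_w<\rho<p_0<p,\qquad n\rho\Big(\frac1{p_0}-\frac1q\Big)<1,\qquad 1<\sigma<\min\Big\{2,\frac{p_0}\rho\Big\}.
\end{equation}
Balls are open, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2=L^2(\R^n,dx)$. For a ball $B\subset\R^n$ of radius $r_B$ we write
\[
h_B:=\fint_Bh\,dx,\qquad
\|h\|_{s,B}:=\Big(\fint_B|h|^s\,dw\Big)^{\frac1s},\qquad
\Ccal(B):=B\times(-r_B,r_B).
\]

\subsection{Weights and coverings}
The following facts can be found in \cite{St93}. Since $w\in A_\rho$, we have $w(\tau B)\lesssim\tau^{n\rho}w(B)$ for $\tau\ge1$, and $\Mcal$ is bounded on $L^s(w)$ for $s\ge\rho$. The operator $\Mcal_{p_0}^w$ is of weak type $(p_0,p_0)$ with respect to $dw$ and is bounded on $L^p(w)$. There is $\delta>0$ such that $w(E)/w(B)\lesssim(|E|/|B|)^\delta$ for $E\subset B$. Since $w\in A_{p_0/\sigma}$, H\"older's inequality gives
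\begin{equation}\label{eq:holder}
\fint_B|h|\,dx\le\Big(\fint_B|h|^\sigma dx\Big)^{\frac1\sigma}\lesssim\|h\|_{p_0,B}\le\|h\|_{q,B}.
\end{equation}

We also need the weighted Poincar\'e--Sobolev inequality for smooth functions (cf.\ \cite{FKS}):
\begin{equation}\label{eq:PS}
\|f-f_B\|_{q,B}\lesssim r_B\|\nabla f\|_{p_0,B}.
\end{equation}
Here is the proof by Hedberg's method \cite{He72}. Let $\|\nabla f\|_{p_0,B}=1$ and $m:=\Mcal(\one_B\nabla f)$. For $x\in B$, the usual potential estimate, \eqref{eq:holder} and \eqref{eq:exponents} give
\begin{align*}
|f(x)-f_B|&\lesssim\int_0^{4r_B}\!\fint_{B(x,s)}\one_B|\nabla f|\,dy\,ds\\
&\lesssim\int_0^{4r_B}\min\big\{m(x),(r_B/s)^{\frac{n\rho}{p_0}}\big\}\,ds
\lesssim r_B\,m(x)^{\frac{p_0}q}.
\end{align*}
Now \eqref{eq:PS} follows from the boundedness of $\Mcal$ on $L^{p_0}(w)$.

Every open set $\Omega\subset\R^n$ of finite measure has a \emph{Whitney covering}. By this we mean a locally finite covering of $\Omega$ by balls $B_i=B(x_i,r_i)$, together with functions $\chi_i\in C_c^\infty(B_i)$, such that
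\[
\dist(x_i,\Omega^c)=16r_i,\quad \sum_i\one_{8B_i}\lesssim\one_\Omega,\quad
\sum_i\chi_i=\one_\Omega,\quad |\chi_i|+r_i|\nabla\chi_i|\lesssim1 .
\]
If $B_i$ meets $B_j$, then $r_i\approx r_j$ and $B_i\subset4B_j$.

\subsection{The Poisson semigroup}
Write $P_t:=e^{-t\sqrt L}$. This is a bounded analytic semigroup on $L^2$, with adjoint $P_t^*=e^{-t\sqrt{L^*}}$. We use two results from the $L^2$ theory, for $L$ and for $L^*$. The first is Kato's estimate \cite{AHLMT}: the domain of $\sqrt L$ is $W^{1,2}(\R^n)$, and
\begin{equation}\label{eq:kato}
\|\sqrt Lh\|_{L^2}\approx\|\nabla h\|_{L^2}.
\end{equation}
The second is the quadratic estimate for maximal accretive operators \cite{Mc86}:
\begin{equation}\label{eq:quadratic}
\int_0^\infty\|\partial_tP_th\|_{L^2}^2\,t\,dt\lesssim\|h\|_{L^2}^2 .
\end{equation}

Our basic quantity is
\[
\Phi(h,B):=\frac1{r_B}\fint_0^{r_B}\!\!\fint_B|P_th-h|\,dx\,dt,\qquad h\in L^2 .
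\]
It is a seminorm in $h$. We write $\Phi^*$ for the same quantity with $P_t^*$ in place of $P_t$. By \eqref{eq:H} and \eqref{eq:holder}, for every ball $B$,
\begin{equation}\label{eq:size}
r_B\,\Phi(h,B)+\sup_{t>0}\fint_B|P_th|\,dx\lesssim w(B)^{-\frac1q}\|h\|_{L^q(w)},\qquad h\in L_c^\infty .
\end{equation}

\subsection{Solutions and reflection}
A \emph{solution} in an open set $O\subset\R^{n+1}$ is a function $v\in W^{1,2}_{\rm loc}(O)$ with $\bL v=0$ weakly. No weight appears in this subsection. The constants depend on $A$ only through $\lambda$ and $\Lambda$, so we may translate, rescale, and replace $L$ by $L^*$.

If $v$ is a solution in $O$, $K\Subset O$ and $0<\theta<2$, then (cf.\ \cite{FS72})
\begin{equation}\label{eq:interior}
\|v\|_{W^{1,2}(K)}\le C_{K,O,\theta}\|v\|_{L^\theta(O)} .
\end{equation}
Indeed, take $0\le\zeta\in C_c^\infty(O)$ equal to $1$ near $\overline K$. Put $s=2+\frac2n$ and define $m>1$ by $\frac12=\frac{m-1}{ms}+\frac1{m\theta}$. The inequalities of Caccioppoli, H\"older and Sobolev give
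\[
\|\zeta^mv\|_{W^{1,2}}\lesssim\|\zeta^{m-1}v\|_{L^2}
\le\|\zeta^mv\|_{L^s}^{1-\frac1m}\|v\|_{L^\theta(O)}^{\frac1m}
\lesssim\|\zeta^mv\|_{W^{1,2}}^{1-\frac1m}\|v\|_{L^\theta(O)}^{\frac1m},
\]
which implies \eqref{eq:interior}.

Since $A$ does not depend on $t$, difference quotients and \eqref{eq:interior} show that every $\partial_t^kv$ is again a solution. Suppose that $O=\Ccal(B)$ with $r_B=1$. By Sobolev's embedding in the variable $t$, the map $t\mapsto v(\cdot,t)\in W^{1,2}_{\rm loc}(B)$ is smooth, and
\begin{equation}\label{eq:slices}
\sup_{|t|\le1/2}\|\partial_t^kv(\cdot,t)\|_{W^{1,2}(B')}\le C_{k,B'}\fint_{\Ccal(B)}|v|,\qquad B'\Subset B,\quad k\ge0 .
\end{equation}
The equation therefore holds weakly on every slice:
\begin{equation}\label{eq:sliceeq}
\partial_t^{k+2}v(\cdot,t)=-\divv\big(A\nabla\partial_t^kv(\cdot,t)\big)\quad\text{in }B .
\end{equation}

Next, let $h\in L^2$ be equal to a constant $c$ on an open set $E\subset\R^n$. We call
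\[
v(\cdot,t):=\operatorname{sgn}(t)\,(P_{|t|}h-c)
\]
the \emph{reflected extension} of $h$. It is a solution in $\{t\ne0\}$ and also in $E\times\R$. To see this, assume first that $h\in W^{1,2}$. By \eqref{eq:kato}, the map $t\mapsto v(\cdot,t)$ is continuous on $\R$ with values in $W^{1,2}_{\rm loc}(E)$ and of class $C^1$ with values in $L^2_{\rm loc}(E)$, and
\begin{equation}\label{eq:trace}
\partial_tv(\cdot,0)=-\sqrt Lh\quad\text{in }E .
\end{equation}
So when we integrate by parts in $t>0$ and in $t<0$, the boundary terms cancel. For general $h\in L^2$, mollify $h$ and pass to the limit using \eqref{eq:interior}. Note that $\Phi(h,B)=r_B^{-1}\fint_{\Ccal(B)}|v|$ for every ball $B\subset E$.

The following decay estimate is the key to Theorem \ref{thm:pointwise}.

\begin{lemma}\label{lem:decay}
There are $\eps\in(0,\frac12)$ and $C$, depending only on $n,\lambda,\Lambda$, such that every solution $v$ in $\Ccal(B)$ which is odd in $t$ satisfies
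\[
\frac1{\eps r_B}\fint_{\Ccal(\eps B)}|v|\le\frac1{2r_B}\fint_{\Ccal(B)}|v|+C\fint_B|\partial_tv(x,0)|\,dx .
\]
\end{lemma}

\begin{proof}
We may assume that $B$ is the unit ball and that $\fint_{\Ccal(B)}|v|=1$. Put $v_k:=\partial_t^kv(\cdot,0)$, so that $v_0=0$. Apply Taylor's formula in $t$. By \eqref{eq:slices}, the remainder of order $n+2$ is $O(\eps^{n+2})$ in $L^1(\frac12B)$ for $|t|<\eps$. Hence
\begin{equation}\label{eq:taylor}
\frac1\eps\fint_{\Ccal(\eps B)}|v|\le C_0\,\eps^{-n-1}\sum_{k=1}^{n+1}\|v_k\|_{L^1(\frac12B)}+C_0\,\eps .
\end{equation}
Fix $\eps<\frac12$ with $C_0\eps\le\frac14$. If no constant $C$ works, there are matrices $A^j$ with ellipticity constants $\lambda,\Lambda$, and corresponding normalized odd solutions $v^j$, such that
\begin{equation}\label{eq:contra}
\frac12+j\fint_B|v^j_1|\,dx<\frac1\eps\fint_{\Ccal(\eps B)}|v^j|\le\eps^{-n-2}.
\end{equation}
In particular $v^j_k\to0$ in the sense of distributions as $j\to\infty$, for $k=0,1$.

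Suppose that this convergence holds for some $k$. By \eqref{eq:slices} and Rellich's compactness theorem, $v_k^j\to0$ in $L^2_{\rm loc}(B)$. Test \eqref{eq:sliceeq} against $\zeta^2v_k^j$, with $0\le\zeta\in C_c^\infty(B)$, and use \eqref{eq:slices} again:
\[
\lambda\int\zeta^2|\nabla v_k^j|^2\,dx\le\int|v_k^j|\,\big(\zeta^2|v_{k+2}^j|+2\Lambda\zeta|\nabla\zeta||\nabla v_k^j|\big)\,dx\longrightarrow0 .
\]
Thus $v^j_{k+2}=-\divv(A^j\nabla v_k^j)\to0$ in the sense of distributions. By induction, $v_k^j\to0$ in $L^2_{\rm loc}(B)$ for every $k$. Then \eqref{eq:taylor} contradicts \eqref{eq:contra} for large $j$.
\end{proof}

The second lemma takes the place of off-diagonal estimates.

\begin{lemma}\label{lem:green}
If $h\in L^2$ is constant on $4B$ and $\varphi\in C_c^\infty(B)$, then
\[
|\langle h,\sqrt{L^*}\varphi\rangle|\lesssim\Phi(h,4B)\,\sup_{t>0}\int_{4B}|P_t^*\varphi|\,dx .
\]
\end{lemma}

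\begin{proof}
We may assume that $r_B=1$. Let $v$ be the reflected extension of $h$, and let $U(\cdot,t):=\operatorname{sgn}(t)P_{|t|}^*\varphi$. Then $\bL v=0$ in $\Ccal(4B)$, and $\bL^*U=0$ in $O:=\Ccal(4B)\setminus\overline{\Ccal(B)}$. Take a real function $\eta\in C_c^\infty(\Ccal(3B))$ equal to $1$ on $\Ccal(2B)$. By \eqref{eq:sliceeq},
\begin{align*}
\iint_{t>0}\bA\nabla_{x,t}v\cdot\overline{\nabla_{x,t}(\eta U)}
&=\int_0^\infty\frac d{dt}\langle\partial_tv,\eta U\rangle\,dt\\
&=-\langle\partial_tv(\cdot,0),\varphi\rangle=\langle h,\sqrt{L^*}\varphi\rangle .
\end{align*}
The last equality comes from differentiating $\langle P_th,\varphi\rangle=\langle h,P_t^*\varphi\rangle$ at $t=0^+$. On the other hand, $U\in W^{1,2}(\R^n\times(0,4))$ and $\eta v$ has zero trace on $t=0$, so that
\[
\iint_{t>0}\bA\nabla_{x,t}(\eta v)\cdot\overline{\nabla_{x,t}U}=0 .
\]
Subtracting, we find
\[
\langle h,\sqrt{L^*}\varphi\rangle=\iint_{t>0}\Big(\overline U\,\bA\nabla_{x,t}v\cdot\nabla_{x,t}\eta-v\,\bA\nabla_{x,t}\eta\cdot\overline{\nabla_{x,t}U}\Big).
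\]
The support of $\nabla_{x,t}\eta$ is a compact subset of $O$. By \eqref{eq:interior}, the right-hand side is bounded by $C\|v\|_{L^1(O)}\|U\|_{L^1(O)}$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:pointwise}}\label{sec:pointwise}

The local piece of the datum will be controlled by the following estimate, which is proved in Section \ref{sec:local}.

\begin{proposition}\label{prop:local}
For every ball $B$ and every $\varphi\in C_c^\infty(B)$,
\[
\fint_B|\sqrt L\varphi|\,dx\lesssim\|\nabla\varphi\|_{p_0,B}.
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:pointwise}}
Given $f\in\Scal$, write
\begin{equation}\label{eq:FG}
F:=|\sqrt Lf|,\qquad G:=\Mcal_{p_0}^w(\nabla f).
\end{equation}
For each ball $B$ choose $\eta_B\in C_c^\infty(2B)$ with $\eta_B=1$ on $B$ and $|\eta_B|+r_B|\nabla\eta_B|\lesssim1$, and set $f^B:=(f-f_{2B})\eta_B$. By \eqref{eq:PS},
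\[
r_B^{-1}\|f^B\|_{q,2B}+\|\nabla f^B\|_{p_0,2B}\lesssim\|\nabla f\|_{p_0,2B}\le\inf_BG .
\]
Hence \eqref{eq:size} and Proposition \ref{prop:local} give
\begin{equation}\label{eq:localpiece}
\Phi(f^B,B)+\fint_B|\sqrt Lf^B|\,dx\lesssim\inf_BG .
\end{equation}

The function $h:=f-f^B\in\Scal$ is constant on $B$. We apply Lemma \ref{lem:decay} to its reflected extension and use \eqref{eq:trace}:
\[
\Phi(h,\eps B)\le\tfrac12\Phi(h,B)+C\fint_B|\sqrt Lh|\,dx .
\]
Since $\Phi(f^B,\eps B)\le\eps^{-n-2}\Phi(f^B,B)$, it follows from \eqref{eq:localpiece} that
\[
\Phi(f,\eps B)\le\tfrac12\Phi(f,B)+C\inf_B\Mcal F+C\inf_BG .
\]
Use this for the balls $\eps^{-k}B$, $k\ge1$. They all contain $B$, and $\Phi(f,\eps^{-k}B)\to0$ because $P_t$ is uniformly bounded on $L^2$. Summing a geometric series, we obtain
\begin{equation}\label{eq:Phi}
\Phi(f,B)\lesssim\inf_B\Mcal F+\inf_BG\qquad\text{for every ball }B .
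\end{equation}

Finally, let $|x-y|<\kappa t$ and $B:=B(x,2t)$. The function $u-f_B$ is a solution in $D((y,t),t)\subset B\times(0,2t)$. By \eqref{eq:interior} with $\theta=1$,
\begin{align*}
\Big(\fint_{D((y,t),\kappa t)}|\nabla_{x,t}u|^2\Big)^{\frac12}
&\lesssim\frac1t\fint_{B\times(0,2t)}|u-f_B|\\
&\lesssim\Phi(f,B)+\frac1t\fint_B|f-f_B|\lesssim\Mcal F(x)+G(x),
\end{align*}
where the last step uses \eqref{eq:Phi}, \eqref{eq:holder} and \eqref{eq:PS}.\qed

\subsection{Proof of Proposition \ref{prop:local}}\label{sec:local}
Assume that $\|\nabla\varphi\|_{p_0,B}=1$. Since $\sigma>1$, it suffices to show that
\begin{equation}\label{eq:weak}
|\{|\sqrt L\varphi|>\alpha\}|\lesssim\alpha^{-\sigma}|B|
\end{equation}
for all $\alpha$ larger than a constant depending only on $n$ and $w$.

Consider the open set $\Omega:=\{\Mcal^w_{p_0}(\nabla\varphi)>\alpha\}$. A ball $B'$ with $\|\nabla\varphi\|_{p_0,B'}>\alpha$ meets $B$ and satisfies $w(B')<\alpha^{-p_0}w(B)$. For large $\alpha$, doubling forces $r_{B'}<r_B$, so that $\Omega\subset3B$. Also $w(\Omega)\lesssim\alpha^{-p_0}w(B)$. Applying \eqref{eq:holder} to $\one_\Omega$ and to $\nabla\varphi$ we get
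\begin{equation}\label{eq:Omega}
|\Omega|\lesssim\alpha^{-\sigma}|B|,\qquad\int|\nabla\varphi|^\sigma dx\lesssim|B| .
\end{equation}
Take a Whitney covering of $\Omega$ and set
\[
b_i:=(\varphi-\varphi_{B_i})\chi_i,\qquad b:=\sum_ib_i,\qquad g:=\varphi-b .
\]
The series converges in $W^{1,2}$, by the unweighted Poincar\'e inequality and bounded overlap. Each ball $20B_i$ meets $\Omega^c$, so $\|\nabla\varphi\|_{p_0,20B_i}\le\alpha$. By \eqref{eq:PS} and doubling,
\begin{equation}\label{eq:bi}
\|b_i\|_{q,B_i}\lesssim\alpha r_i .
\end{equation}

\noindent\textbf{Step 1: the good part.}
Almost everywhere outside $\Omega$ we have $|\nabla g|=|\nabla\varphi|\le\alpha$. On $B_j$ we have $\nabla g=\sum_i(\varphi_{B_i}-\varphi_{B_j})\nabla\chi_i$, and hence $|\nabla g|\lesssim\fint_{4B_j}|\nabla\varphi|\,dx\lesssim\alpha$. By \eqref{eq:kato} and \eqref{eq:Omega},
\begin{equation}\label{eq:good}
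\|\sqrt Lg\|_{L^2}^2\lesssim\alpha^{2-\sigma}\int|\nabla\varphi|^\sigma dx+\alpha^2|\Omega|\lesssim\alpha^{2-\sigma}|B| .
\end{equation}

\noindent\textbf{Step 2: the bad part.}
Let $h\in L^2$ vanish on $\Omega$, and put $V(\cdot,t):=\operatorname{sgn}(t)P_{|t|}^*h$. Both $V$ and $\partial_tV$ are solutions for $\bL^*$ in $\Omega\times\R$, and $V(\cdot,0)=0$ in $\Omega$. We use in turn the fundamental theorem of calculus, \eqref{eq:interior} with $\theta=\frac12$, and H\"older's inequality:
\begin{align*}
\Phi^*(h,4B_i)&\le\fint_{\Ccal(4B_i)}|\partial_tV|
\lesssim\Big(\fint_{\Ccal(8B_i)}|\partial_tV|^{\frac12}\Big)^2\\
&\le\Big(\fint_{\Ccal(8B_i)}|t|^{-\frac13}\Big)^{\frac32}\Big(\fint_{\Ccal(8B_i)}|t||\partial_tV|^2\Big)^{\frac12}\\
&\lesssim r_i^{-1}|B_i|^{-\frac12}\Big(\iint_{\Ccal(8B_i)}|t||\partial_tV|^2\Big)^{\frac12}.
\end{align*}
Moreover, $\sup_{t>0}\int_{4B_i}|P_tb_i|\,dx\lesssim\alpha r_i|B_i|$ by \eqref{eq:size} and \eqref{eq:bi}. Now apply Lemma \ref{lem:green} with $L$ and $L^*$ interchanged, and then the Cauchy--Schwarz inequality, bounded overlap and \eqref{eq:quadratic}:
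\begin{align*}
|\langle h,\sqrt Lb\rangle|\le\sum_i|\langle h,\sqrt Lb_i\rangle|
&\lesssim\alpha\sum_i|B_i|^{\frac12}\Big(\iint_{\Ccal(8B_i)}|t||\partial_tV|^2\Big)^{\frac12}\\
&\lesssim\alpha|\Omega|^{\frac12}\|h\|_{L^2}.
\end{align*}
Thus $\int_{\Omega^c}|\sqrt Lb|^2dx\lesssim\alpha^2|\Omega|$. Together with \eqref{eq:Omega}, \eqref{eq:good} and Chebyshev's inequality, this gives \eqref{eq:weak}.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Both $\Mcal$ and $\Mcal_{p_0}^w$ are bounded on $L^p(w)$. Therefore \eqref{eq:main} follows from Theorem \ref{thm:pointwise} and the next proposition.

\begin{proposition}\label{prop:sqrt}
For every $f\in\Scal$ we have $\|\sqrt Lf\|_{L^p(w)}\lesssim\|\nabla f\|_{L^p(w)}$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:sqrt}}\label{sec:sqrt}
The gradients of smooth truncations of $f$ converge to $\nabla f$ in $L^2$ and in $L^p(w)$. By \eqref{eq:kato} and Fatou's lemma we may thus assume that $f\in C_c^\infty(B(0,R))$ for some $R$. Let $F$ and $G$ be as in \eqref{eq:FG}.

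\medskip
\noindent\textbf{Step 1: a reverse H\"older inequality.}
We claim that if $h\in\Scal$ is constant on $4B$, then
\begin{equation}\label{eq:RH}
\|\sqrt Lh\|_{q,B}\lesssim\Phi(h,4B).
\end{equation}
Indeed, for $\varphi\in C_c^\infty(B)$, assumption \eqref{eq:H} gives
\[
\int_{4B}|P_t^*\varphi|\,dx=\sup_{|\psi|\le\one_{4B}}|\langle\varphi,P_t\psi\rangle|\lesssim w(B)^{\frac1q}\|\varphi\|_{L^{q'}(w^{1-q'})}.
\]
We insert this in Lemma \ref{lem:green}. Since $\langle h,\sqrt{L^*}\varphi\rangle=\langle\sqrt Lh,\varphi\rangle$ and $w^{1-q'}$ is locally integrable, \eqref{eq:RH} follows by duality.

\medskip
\noindent\textbf{Step 2: a good-$\lambda$ inequality.}
Let $\mu(\alpha):=w(\{\Mcal F>\alpha\})$. We show that, for $\alpha>0$, $K\ge3^n$ and $0<\gamma<1$,
\begin{equation}\label{eq:goodlambda}
\mu(2K\alpha)\le C(\gamma^\delta+K^{-q})\,\mu(\alpha)+w(\{G>\gamma\alpha\}).
\end{equation}
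The open set $\{\Mcal F>\alpha\}$ has finite measure because $F\in L^2$. Let $\{B_i\}$ be a Whitney covering of it. Fix $i$ such that $G\le\gamma\alpha$ at some point of $B_i$, and put $B:=20B_i$. There is a point $z$ with $|z-x_i|=16r_i$ and $\Mcal F(z)\le\alpha$. If a ball $B'$ meets $B_i$ and is not contained in $B$, then $z\in3B'$, and so $\fint_{B'}F\,dx\le3^n\alpha$. Consequently,
\[
B_i\cap\{\Mcal F>2K\alpha\}\subset\{\Mcal F_1>K\alpha\}\cup\{\Mcal F_2>K\alpha\},
\]
where $F_1:=\one_B|\sqrt Lf^{4B}|$ and $F_2:=\one_B|\sqrt L(f-f^{4B})|$. By \eqref{eq:localpiece}, \eqref{eq:RH} and \eqref{eq:Phi},
\[
\fint_BF_1\,dx\lesssim\gamma\alpha,\qquad
\|F_2\|_{q,B}\lesssim\Phi(f,4B)+\Phi(f^{4B},4B)\lesssim\alpha .
\]
The weak type $(1,1)$ of $\Mcal$ gives $|\{\Mcal F_1>K\alpha\}|\lesssim\gamma|B|$, and its boundedness on $L^q(w)$ gives $w(\{\Mcal F_2>K\alpha\})\lesssim K^{-q}w(B)$. Hence
\[
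w(B_i\cap\{\Mcal F>2K\alpha\})\lesssim(\gamma^\delta+K^{-q})\,w(B_i).
\]
The remaining Whitney balls lie in $\{G>\gamma\alpha\}$, so summing over $i$ proves \eqref{eq:goodlambda}.

\medskip
\noindent\textbf{Step 3: integration.}
We first check that $I_N:=\int_0^N\alpha^{p-1}\mu(\alpha)\,d\alpha$ is finite for each $N$. For $k\ge1$, cover the annulus $\{2^kR\le|x|<2^{k+1}R\}$ by a bounded number of balls $B$ of radius $2^{k-3}R$ centered in it. Then $f=0$ on $4B$. By \eqref{eq:RH}, \eqref{eq:size} and doubling,
\[
\|F\one_B\|_{L^p(w)}\lesssim r_B^{-1}\,w(B)^{\frac1p-\frac1q}\|f\|_{L^q(w)}\le C_f\,2^{-k}\,2^{kn\rho(\frac1p-\frac1q)} .
\]
This is summable in $k$ by \eqref{eq:exponents}. Hence $F\one_{\{|x|\ge2R\}}$ belongs to $L^p(w)$, and so does its maximal function. As $F$ is locally integrable, we also have
\[
\min\{\Mcal(F\one_{B(0,2R)}),N\}\le C_{f,N}\,\Mcal\one_{B(0,R)}\in L^p(w).
\]
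Thus $\min\{\Mcal F,N\}\in L^p(w)$, which means that $I_N<\infty$.

Now multiply \eqref{eq:goodlambda} by $\alpha^{p-1}$ and integrate over $(0,N)$:
\[
I_N\le I_{2KN}\le C(2K)^p(\gamma^\delta+K^{-q})\,I_N+(2K/\gamma)^p\|G\|_{L^p(w)}^p .
\]
Since $p<q$, we can choose first $K$ and then $\gamma$, independently of $f$, so that the coefficient of $I_N$ on the right is at most $\frac12$. Absorbing that term and letting $N\to\infty$, we conclude that
\[
\|\sqrt Lf\|_{L^p(w)}\le\|\Mcal F\|_{L^p(w)}\lesssim\|G\|_{L^p(w)}\lesssim\|\nabla f\|_{L^p(w)} .
\]
This proves Proposition \ref{prop:sqrt}, hence Theorem \ref{thm:main} and, by Remark \ref{rem:implies}, Theorem \ref{thm:CMP}.\qed

\end{document}
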